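\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{main}{Main Theorem}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Random products of standard maps through negative moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positivity of center Lyapunov exponents for
Carrasco's skew products, whose fiber dynamics is a product of $e$ surface maps
resembling the standard map. It rests on a one-step inequality for a negative
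power of the length of a vector. We obtain $e$ positive center exponents for the
skew products, and at least one for every $\mathcal C^2$ close diffeomorphism,
conservative or not.

This falls short of Carrasco's theorem as printed. We add two hypotheses at
places where the original proof makes tacit assumptions, and for $e\geq2$ we do
not prove that all $e$ exponents survive an arbitrary conservative perturbation.
We point out a gap in the original proof of that clause.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a $\mathcal C^2$ diffeomorphism $g$ of a compact Riemannian manifold
$M$. We call it conservative if it preserves volume.

\begin{definition}
The Lyapunov exponent of a non-zero vector $v\in T_pM$ is
\[
\chi(p,v)=\limsup_{n\to\infty}\frac1n\log\norm{d_pg^n(v)}.
\]
A conservative $g$ is non-uniformly hyperbolic (NUH) if at almost every point no
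exponent vanishes.
\end{definition}

The classical test case is the standard family on $\T^2=\R^2/(2\pi\mathbb Z)^2$,
\[
s_r(y^1,y^2)=(2y^1-y^2+r\sin y^1,\ y^1).
\]
Positivity of its metric entropy for large $r$ was announced only recently
\cite{OpenAI,Sli}. Berger and Carrasco \cite{BC} showed that one obtains a
robustly NUH map by driving $s_r$ with a strongly hyperbolic automorphism.
Carrasco \cite{Car} extended their method to products of $e$ surface maps subject
to abstract cone conditions. His model is
\begin{equation}\label{model}
g_r(x,y_1,\dots,y_e)=\big(A^{[2r]}x,\ s_r(y_1)+PA^{[r]}x,\ \dots,\
s_r(y_e)+PA^{[r]}x\big),
\end{equation}
where $x,y_i\in\T^2$, $P(x^1,x^2)=(x^1,0)$, and $A\in SL(2,\mathbb Z)$ has trace
larger than $2$.

The purpose of this article is to simplify the proof of the Main Theorem of
\cite{Car}. That proof averages $\log\norm{dg^n(v)}$ along unstable curves. We
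average $\norm{dg^n(v)}^{-s}$ instead, multiplied by a weight between $1$ and $2$
that penalizes vectors outside the expanding cone. This average contracts in a
single step. The contraction absorbs small multiplicative errors, so no
distortion estimate is needed. It also gives a summable bound, so the almost
everywhere conclusion is immediate. For the model we get the following.

\begin{theorem}\label{intro}
Let $e\geq1$ and $\ep>0$. For large $r$, at almost every point all the exponents
of $g_r$ have modulus larger than $(1-\ep)\log r$. If $e=1$, this also holds for
every conservative map in a $\mathcal C^2$ neighborhood of $g_r$.
\end{theorem}

For $e=1$ this is the theorem of \cite{BC}, with the bound found by Obata
\cite{Oba}.

We do not recover everything stated in \cite{Car}. We add the hypotheses
\textbf{C-1}, \textbf{C-2} below, which hold for the standard families considered
there. More importantly, when $e\geq2$ and the perturbation mixes the factors, we
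obtain one positive center exponent, whereas \cite{Car} claims $e$. The Appendix
explains why the argument of \cite{Car} does not establish that claim, which we
can neither prove nor refute.

\section{Statement of the Main Result}

We usually omit the parameter $r$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to
$r\to\infty$, and are uniform in points, vectors and curves.

\subsection{Surface maps with some hyperbolicity}

The plane carries the Euclidean norm. Given $\alpha>0$, let $\Delta$ be the cone
of vectors with slope in $(-\alpha,\alpha)$. Let $\mathrm C\Delta^+$ and
$\mathrm C\Delta^-$ be the cones of vectors with slope in $[\alpha,+\infty]$ and
$[-\infty,-\alpha]$; both contain the vertical. A \emph{band} is a set
$D\times\T\subset\T^2$ whose base $D$ is a finite union of intervals. Its length
$l(D\times\T)$ is the measure of $D$.

Consider a family $S=S_r$ of area preserving $\mathcal C^2$ diffeomorphisms of
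$\T^2$, each given with a cone $\Delta$ and three bands $\cC,\cB^+,\cB^-$. Put
\[
\beta=\inf\{|d_yS(v)|:\ y\notin\cC,\ v\in\Delta,\ |v|=1\},\qquad
\zeta=\frac1{\norm{dS^{-1}}}=\frac1{\norm{dS}}.
\]
The last equality holds because $|\det dS|=1$. Following \cite{Car}, we ask for
constants $\sigma\in\mathbb N$, $0<R<2\pi$ and $\theta_0>0$ such that for large
$r$:
\begin{enumerate}
\item[\textbf{S-1}] $l(\cC)\to0$, $l(\cB^\pm)\geq R$, $\inf_r\alpha>0$, $\beta>1$
and $\beta^6\zeta^{1/\sigma}>1$.
\item[\textbf{S-2}] If $y\notin\cC$, then $d_yS(\overline\Delta)\subset\Delta$.
If $y\in\cB^\pm$, then $d_yS(\mathrm C\Delta^\pm)$ lies in $\Delta$, at angle at
least $\theta_0$ from its boundary.
\end{enumerate}

Our fiber map is a product $S=S_1\times\dots\times S_e$ of $e$ such families, and
a subscript $i$ marks the data of the $i$-th factor. On
$V=\R^2_1\oplus\dots\oplus\R^2_e$ we use the norm $|v|=\max_i|v_i|$, and
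$P_iv\in\R$ is the first coordinate of $v_i$. For the product we write
\[
\beta=\min_i\beta_i,\qquad K=\norm{dS}=\norm{dS^{-1}},\qquad H=1+\norm{d^2S}.
\]

\subsection{Skew products and adapted couplings}

Let $A=A_r\in SL(2,\mathbb Z)$ have eigenvalues $\lambda>1$ and $\tau=1/\lambda$,
with unit eigenvectors $e^u,e^s$, and let $\varphi=\varphi_r:\T^2\to\T^{2e}$ be
linear. On $M=\T^2\times\T^{2e}$ define
\[
f(x,y)=f_r(x,y)=(Ax,\ S(y)+\varphi(x)).
\]
Set $u=\varphi(e^u)$, $z=\varphi(e^s)$, $m_i=|P_iu|$ and $m=\min_im_i$. In
\cite{Car} the coupling is called \emph{adapted} if:
\begin{enumerate}
\item[\textbf{A-1}] $|z|+K^3=o(|u|)$, $\norm\varphi=o(\lambda)$ and $K|z|\to0$.
Moreover, for some $l\in\mathbb N$, $\lambda=o(\norm\varphi^l)$ and
$K^{3l}(K^{3l}+\norm{d^2S}^{3l})=o(\lambda)$.
\item[\textbf{A-2}] $m>0$, and for each $i$ one has
$|P_iz|+\norm{P_i\,dS}=o(m_i)$ and $m_i/m\to1$.
\end{enumerate}
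In particular $\lambda\to\infty$, $l\geq2$, and
\begin{equation}\label{KH}
K^4H=K^3\cdot KH=o(\lambda^{5/(6l)}).
\end{equation}

\noindent\textbf{Additional hypotheses.} The next two conditions are assumed
throughout. They are not among the printed hypotheses of \cite{Car}.
\begin{enumerate}
\item[\textbf{C-1}] As in the definition above, the cones $\Delta_i$ do not
depend on the point.
\item[\textbf{C-2}] $K^4H\,|u|=o(\lambda m)$.
\end{enumerate}

\begin{remark}
In \cite{Car} the aperture may vary with the point. Condition \textbf{S-2} then
sends vectors into $\Delta(S(y))$, while the orbit continues from
$S(y)+\varphi(x)$. The proof of Lemma 5.6 there identifies these two cones, and
\textbf{C-1} is a simple way to make that legitimate.

By \eqref{KH}, condition \textbf{C-2} is automatic if $|u|\leq\sqrt\lambda\,m$,
and also if $\lambda\leq m^l$. The latter is used tacitly in \cite{Car}, where
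$m_i$ is replaced by $\norm\varphi$ between Corollaries 4.3 and 4.4.
\end{remark}

A diffeomorphism $g$ is \emph{partially hyperbolic} (PH) if there is a continuous
invariant splitting $TM=E^s_g\oplus E^c_g\oplus E^u_g$ such that, in some metric,
$dg$ contracts $E^s_g$, expands $E^u_g$, and has strictly intermediate rates on
$E^c_g$. This property is $\mathcal C^1$ open, and the splitting depends
continuously on $g$ \cite{HPS}. No other result from dynamics enters the proof of
the next theorem.

\begin{main}
Assume \textbf{S-1}, \textbf{S-2}, \textbf{A-1}, \textbf{A-2}, \textbf{C-1} and
\textbf{C-2}. Fix $0<\ep_0<1$ and put $Q(r)=(1-\ep_0)\log\beta>0$. For large $r$
the map $f_r$ is PH with center bundle $V$, and it has a $\mathcal C^2$
neighborhood $\cU_r$ of PH diffeomorphisms with the following properties.
\begin{enumerate}
\item[(a)] For every $g\in\cU_r$ there is a continuous family of isomorphisms
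$L_p:V\to E^c_g(p)$ such that, for each $v\in V\setminus\{0\}$ and Lebesgue
almost every $p$,
\[
\liminf_{n\to\infty}\frac1n\log\norm{d_pg^n(L_pv)}>Q(r).
\]
\item[(b)] Let $g\in\cU_r$. Suppose that $e=1$, or that $dg$ preserves each plane
$\R^2_i$, as $df_r$ does. Then for Lebesgue almost every $p$ there is a subspace
$U(p)\subset E^c_g(p)$ of dimension $e$ all of whose non-zero vectors satisfy
$\chi(p,v)>Q(r)$.
\end{enumerate}
\end{main}

\begin{remark}
The map $g$ need not be conservative. The Main Theorem of \cite{Car} asserts the
conclusion of (b), with some $Q(r)>0$, for every $e$ and every conservative
$g\in\cU_r$.
\end{remark}

Section 3 treats the standard map and compares methods. Section 4 constructs an
invariant class of curves with vector fields, and Section 5 proves the Main
Theorem.

\section{Applications and examples}

\subsection{Random products of standard maps}

\begin{proof}[Proof of Theorem \ref{intro}]
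Let $\Omega=2+r\cos y^1$. The derivative $ds_r$ sends $(1,n)$ to $(\Omega-n,1)$,
and the vertical to the horizontal. Take $\alpha=1$ and
\[
\cC=\{|\Omega|\leq r/\log r\},\qquad \cB^+=\{\Omega\leq-1\},\qquad
\cB^-=\{\Omega\geq1\}.
\]
For large $r$, all the images considered in \textbf{S-2} have slope in
$[-\frac12,\frac12]$, and $r/(2\log r)\leq\beta\leq K\leq r+3$. Thus \textbf{S-1},
\textbf{S-2} and \textbf{C-1} hold with $R=3$ and $\sigma=1$.

Let $\lambda_0>1$ be the leading eigenvalue of the matrix $A$ in \eqref{model}.
Then $\lambda=\lambda_0^{[2r]}$, the numbers $m_i=|u|$ and $\norm\varphi$ are
comparable to $\lambda_0^r$, $|z|=O(\lambda_0^{-r})$ and $H=O(r)$. This gives
\textbf{A-1} with $l=3$, \textbf{A-2} and \textbf{C-2}.

Apply the Main Theorem with $\ep_0<\ep/2$. For $g_r$, each plane $\R^2_i$ carries
an exponent larger than $(1-\ep/2)\log r$. Since $\det ds_r=1$, Oseledets'
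theorem \cite{Ose} shows that the other exponent in that plane is the opposite
number. If $e=1$ and $g$ is conservative and close to $g_r$, the Jacobian along
$E^c_g$ is close to $1$, so the sum of the two center exponents is close to $0$.
In both cases the two remaining exponents are close to $\pm\log\lambda$.
\end{proof}

\begin{remark}
No center exponent of $g_r$ exceeds $\log(r+3)$, so our $Q(r)$ is asymptotically
sharp. In particular, the value
$\frac{0.99\sigma}{\sigma+1}\log(\beta^6\zeta^{1/\sigma})$ proposed after the Main
Theorem of \cite{Car} is too large for the data above.
\end{remark}

\subsection{Comparison with other methods}

The geometric idea belongs to \cite{BC,Car}: along an expanding curve the point
goes once around the fiber while a transported vector hardly moves. Our
admissible pairs are a variant of their adapted fields, and of the families of
curves used by Dolgopyat \cite{Dol}. Negative moments go back to the theory of
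random matrix products \cite{LeP}, and our one-step inequality is of the
Foster--Lyapunov or Margulis type \cite{EM}.

Our contribution is the explicit weight and the way it is combined with these
ideas. It replaces the count of good and bad fields in \cite{Car}, the distortion
bounds and the density point argument. We also start from straight lines and take
vectors modulo the tangent to the curve. This removes the use of unstable
manifolds, of their absolute continuity, and of the H\"older continuity of the
center bundle.

For two-dimensional centers, Carrasco, Obata, Saghin and Yang \cite{COSY} have
recently isolated the estimate of \cite{BC,Car} under the name of expansion on
average. They prove that it is $\mathcal C^2$ open and obtain large deviation
bounds, using holonomies and projective $u$-Gibbs measures. Cooper \cite{Coo}
derives stable ergodicity from a related condition. Independent, absolutely
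continuous noise is treated in \cite{BXY} for one standard map, and in
\cite{BXYa} for several coupled ones. The latter work obtains all the exponents
by assuming that the noise is absolutely continuous on a Grassmannian bundle,
which is not the case here.

\section{Admissible pairs}

We write $(c,b,w)$ for the tangent vector $ce^u+be^s+w$, with $w\in V$. At a
point $(x,y)$,
\begin{equation}\label{df}
df(c,b,w)=(\lambda c,\ \tau b,\ cu+bz+d_yS(w)).
\end{equation}
Define
\[
\omega=2\tau|u|,\qquad \Lambda=2\tau KH\omega,\qquad \ell=2\pi\lambda/m.
\]
By \textbf{A-1}, \eqref{KH} and \textbf{C-2},
\begin{equation}\label{small}
\omega\to0,\qquad \tau K^2H\to0,\qquad K^3\Lambda\ell\to0.
\end{equation}
In this section $r$ is fixed, and so large that $\omega<1$ and $\tau K^2H<1/2$.

\subsection{Partial hyperbolicity}

\begin{lemma}\label{PH}
The map $f$ is PH, with $E^c_f=V$ and $E^s_f\oplus E^c_f=\{c=0\}$.
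\end{lemma}

\begin{proof}
On continuous functions $w:M\to V$, the operators
\[
w\mapsto\tau\,(u+dS\,w)\circ f^{-1},\qquad
w\mapsto(dS)^{-1}(\tau\,w\circ f-z)
\]
contract distances by the factor $\tau K<1$. Let $w^u,w^s$ be their fixed points.
By \eqref{df}, $df$ multiplies the fields $(1,0,w^u)$ and $(0,1,w^s)$ by
$\lambda$ and $\tau$. It preserves $V$, with rates in
$[K^{-1},K]\subset(\tau,\lambda)$.
\end{proof}

\subsection{Curves with a transverse field}

A \emph{pair} $(\gamma,X)$ consists of a $\mathcal C^2$ curve
$\gamma(t)=(x(t),y(t))$, defined on a compact interval, and a $\mathcal C^1$
vector field $X$ along it, of the form
\[
\dot\gamma=(1,b,w),\qquad X=(0,a,v),\quad v\neq0.
\]
Given $0<\kappa\leq1$, put $\psi_i(v)=\max\{|v_i|,\kappa|v|\}$.

\begin{definition}
Let $\eta\geq0$. A pair is $(\kappa,\eta)$-admissible if for every $t$ and $i$
\begin{gather}
|w|\leq\omega,\qquad |P_i(\lambda w-u)|\leq\norm{P_i\,dS},\qquad |\dot w|\leq1,
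\label{ad1}\\
|\dot v_i|\leq\Lambda\,\psi_i(v),\label{ad2}\\
|b|,|\dot b|\leq\eta,\qquad |a|,|\dot a|\leq\eta|v|.\label{ad3}
\end{gather}
\end{definition}

For $g$ close to $f$, let $J(t)>0$ be the first coordinate of
$dg(\dot\gamma(t))$. The \emph{image} $(\tilde\gamma,\tilde X)$ of an admissible
pair is defined as follows. The curve $\tilde\gamma$ is $g\circ\gamma$ with the
new parameter $\tilde t=\int J\,dt$. The field $\tilde X$ is the projection of
$dg(X)$ to the hyperplane $\{c=0\}$ along the tangent to $\tilde\gamma$.

\begin{lemma}\label{inv}
Given $0<\kappa\leq1$ and $\delta>0$, there are $\eta>0$ and a $\mathcal C^2$
neighborhood $\cU$ of $f$ such that, for $g\in\cU$, the image of every
$(\kappa,\eta)$-admissible pair is a $(\kappa,\eta)$-admissible pair and
\begin{equation}\label{close}
|J-\lambda|<\delta\lambda,\qquad |\tilde v-d_yS(v)|<\delta|v|.
\end{equation}
\end{lemma}

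\begin{proof}
Admissibility is a condition on the jet
$(\gamma,b,w,\dot b,\dot w,a,v,\dot a,\dot v)$ at each $t$, and is unchanged if
$X$ is multiplied by a non-zero constant. The admissible jets with $|v|=1$ form a
compact set $\mathcal K_\eta$. The jet of the image is a continuous function of
the original jet and of $g$ in the $\mathcal C^2$ topology. It is therefore
enough to find $\eta>0$ such that, for $g=f$, all the required inequalities hold
strictly on $\mathcal K_\eta$.

For $g=f$ we have $J=\lambda$. With dots on the left denoting $d/d\tilde t$,
formula \eqref{df} gives
\begin{align*}
\tilde b&=\tau^2b, & \dot{\tilde b}&=\tau^3\dot b,\\
\tilde a&=\tau a, & \dot{\tilde a}&=\tau^2\dot a,\\
\tilde w&=\tau(u+bz+dS\,w), &
\dot{\tilde w}&=\tau^2\big(\dot bz+dS\,\dot w+d^2S(w,w)\big),\\
\tilde v&=az+dS\,v, &
\dot{\tilde v}&=\tau\big(\dot az+dS\,\dot v+d^2S(w,v)\big).
\end{align*}
On $\mathcal K_0$ the terms containing $z$ vanish. Then \eqref{close} is trivial,
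and
\[
|\tilde w|\leq(\tfrac12+\tau K)\,\omega,\qquad
|P_i(\lambda\tilde w-u)|\leq\omega\norm{P_i\,dS},\qquad
|\dot{\tilde w}|\leq\tau^2(K+H).
\]
Since $S$ is a product, $\psi_i(v)\leq K\psi_i(\tilde v)$ and
\[
|\dot{\tilde v}_i|\leq\tau(K\Lambda+H\omega)\,\psi_i(v)
\leq(\tau K^2+\tfrac12)\,\Lambda\,\psi_i(\tilde v).
\]
So the image satisfies \eqref{ad1} and \eqref{ad2} strictly. The compact sets
$\mathcal K_\eta$ decrease to $\mathcal K_0$. Hence for small $\eta>0$ these
strict inequalities persist on $\mathcal K_\eta$, together with \eqref{close} and
$|v|<2K|\tilde v|$. Since $2\tau K<1$, the first two rows of formulas then show
that the image satisfies \eqref{ad3} strictly.
\end{proof}

\section{Positivity of the center exponents}

Put $\ep=\ep_0/6$. Implied constants may depend on $\ep,\sigma,R,\theta_0$.

\subsection{A weight for one factor}

In this subsection $S$ is a single factor, and $K,\beta$ are its own constants.
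We regard the set $\mathbb P^1$ of directions in the plane as a circle of length
$\pi$. A matrix $B$ with $|\det B|=1$ acts on it, and at the direction of a unit
vector $v$ the derivative of this action has modulus $|Bv|^{-2}$.

\begin{lemma}\label{weight}
For large $r$ there are a number $s>0$ and a function $h:\mathbb P^1\to[1,2]$
such that $W(v)=h(v)|v|^{-s}$ has the following properties.
\begin{enumerate}
\item[(i)] $s=O(1)$, the Lipschitz constant of $h$ is $O(K)$, and $s\log\beta$
stays between two positive constants.
\item[(ii)] For each $v\neq0$ there is a step function $F:\T\to[0,3]$ with
\[
W(d_yS(v))\leq F(y^1)\,W(v)\quad\text{for all }y\in\T^2,\qquad
\frac1{2\pi}\int_\T F\leq\beta^{-(1-\ep)s}+l(\cC).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $K$ and $\beta$ stay away from $1$. Take
$y\in\cB^+\setminus\cC$. By \textbf{S-2}, $d_yS$ maps the arc
$\overline\Delta\cup\mathrm C\Delta^+$ into its subarc $\Delta$, and one endpoint
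lands at distance at least $\theta_0$ from $\partial\Delta$. The arc thus loses
length at least $\theta_0$, which forces $K^{-2}\leq1-\theta_0/\pi$. By
\textbf{S-1} we have $\beta\leq K<\beta^{6\sigma}$, so $\beta$ stays away from
$1$ as well.

Define $s$, $\rho$ and $h$ by
\[
K^{-2s}=1-\frac R{4\pi},\qquad \rho=\frac{\beta-\beta^{1-\ep}}K,\qquad
h(v)=1+\min\Big\{1,\frac{\operatorname{dist}(v,\Delta)}\rho\Big\}.
\]
Then (i) follows from the preceding paragraph. Moreover $K^s<\sqrt2$, and for all
$y$ and $v$,
\begin{equation}\label{crude}
\frac{W(d_yS(v))}{W(v)}\leq K^s\,\frac{h(d_yS(v))}{h(v)}\leq3.
\end{equation}

Suppose that $\operatorname{dist}(v,\Delta)\geq\rho$, so that $h(v)=2$. On one of
the bands $\cB^\pm$ the image of $v$ lies in $\Delta$, where $h=1$. By
\eqref{crude} we can take $F=K^s/2$ on the base of that band and $F=K^s$
elsewhere. The mean of $F$ is at most $K^s(1-\frac R{4\pi})=K^{-s}\leq\beta^{-s}$.

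Suppose now that $\operatorname{dist}(v,\Delta)<\rho$, and let $y\notin\cC$. Every
unit vector within angle $\rho$ of $\overline\Delta$ is stretched by at least
$\beta-K\rho=\beta^{1-\ep}>1$. Hence $d_yS$ does not lengthen the shortest arc
from $v$ to $\overline\Delta$, and the image of this arc ends in $\Delta$. It
follows that $h(d_yS(v))\leq h(v)$. We can therefore take $F=\beta^{-(1-\ep)s}$
off the base of $\cC$, and $F=3$ on it.
\end{proof}

\subsection{The integral along an admissible pair}

We return to the product. Let $s_i,W_i$ be given by Lemma \ref{weight} for $S_i$,
and put
\[
s=\min_is_i,\qquad \kappa=2^{-1/s},\qquad N(v)=\max_iW_i(v_i)^{-1/s_i},
\]
where the $i$-th term is $0$ if $v_i=0$. The function $N$ is continuous and
homogeneous of degree one, and $\kappa|v|\leq N(v)\leq|v|$. When $e=1$, $N^{-s}$
is just $W$.

\begin{proposition}\label{step}
For large $r$ and any $\eta$, every $(\kappa,\eta)$-admissible pair defined on an
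interval of length at least $\lambda\ell$ satisfies
\[
\int N\big(d_{y(t)}S(v(t))\big)^{-s}\,dt\ \leq\
\beta^{-(1-2\ep)s}\int N(v(t))^{-s}\,dt.
\]
\end{proposition}

\begin{proof}
Since $\lambda\to\infty$, the interval can be cut into equal pieces of length
$(1+o(1))\ell$. It suffices to treat one piece $I$. Fix $t_0\in I$, choose an
index $i$ attaining the maximum in $N(v(t_0))$, and put $v_*=v_i(t_0)$. Then
$|v_*|\geq N(v(t_0))\geq\kappa|v(t_0)|$, so $\psi_i(v(t_0))=|v_*|$.

\emph{The vector hardly moves.} By \eqref{ad2} we have $|\dot v|\leq\Lambda|v|$,
and $\log\psi_i(v(t))$ is $\Lambda$-Lipschitz in $t$. Integrating \eqref{ad2} and
using \eqref{small}, we get
\[
|v_i(t)-v_*|\leq(\exp(\Lambda|I|)-1)\,|v_*|=o(K^{-3})\,|v_*|\qquad(t\in I).
\]
After applying $d_{y_i(t)}S_i$ the relative error is $o(K^{-1})$. By Lemma
\ref{weight}(i), such an error changes $W_i$ by a factor $1+o(1)$. If $F$ is the
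function that Lemma \ref{weight}(ii) assigns to $v_*$, then
\[
W_i\big(d_{y_i(t)}S_i(v_i(t))\big)\leq(1+o(1))\,F(y_i^1(t))\,W_i(v_*).
\]

\emph{The point makes one turn.} By \eqref{ad1} and \textbf{A-2}, the coordinate
$y_i^1(t)$ moves monotonically, with speed
$|P_iw|=(1+o(1))\tau m=(1+o(1))2\pi/|I|$. As $0\leq F\leq3$, the mean of
$F(y_i^1(t))$ over $I$ differs by $o(1)$ from the mean of $F$ over $\T$. Therefore
\[
\frac1{|I|}\int_IW_i\big(d_{y_i(t)}S_i(v_i(t))\big)\,dt
\leq\big(\beta_i^{-(1-\ep)s_i}+o(1)\big)W_i(v_*)
\leq\beta_i^{-(1-2\ep)s_i}\,W_i(v_*).
\]
The last step holds for large $r$ because $s_i\log\beta_i$ stays between two
positive constants.

Raise this inequality to the power $s/s_i\leq1$. Jensen's inequality and the
definition of $N$ give
\[
\frac1{|I|}\int_IN\big(d_{y(t)}S(v(t))\big)^{-s}\,dt
\leq\beta^{-(1-2\ep)s}N(v(t_0))^{-s}.
\]
Integrating over $t_0\in I$ finishes the proof.
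\end{proof}

\subsection{Proof of the Main Theorem}

Fix a large $r$. Choose $\delta>0$ so small that $(1-\delta)\lambda\geq1$, that
$\frac{1+\delta}{1-\delta}\leq\beta^{\ep s}$, and that \eqref{close} implies
$N(\tilde v)\geq\beta^{-\ep}N(d_yS(v))$. The last requirement can be met because
$N$ is continuous, homogeneous and positive away from $0$. Take $\eta$ and
$\cU_r=\cU$ from Lemma \ref{inv}, and let $g\in\cU_r$.

Let $\xi=(1,0,\tau u)$, and fix $v\in V\setminus\{0\}$. For any $p\in M$, the
straight segment $\gamma(t)=p+t\xi$, $0\leq t\leq\lambda\ell$, with the constant
field $(0,0,v)$ is an admissible pair. By Lemma \ref{inv} so are its successive
images $(\gamma_n,X_n)$, and their parameters $t_n$ run over intervals of length
at least $\lambda\ell$. Let $v_n$ be the $V$-component of $X_n$, and let
$Z_n=\int N(v_n)^{-s}\,dt_n$. Proposition \ref{step} and \eqref{close} give
\[
Z_{n+1}\leq(1+\delta)\lambda\,\beta^{-(1-3\ep)s}Z_n,\qquad
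\frac{dt_n}{dt}\geq\big((1-\delta)\lambda\big)^n.
\]
Returning to the initial parameter, and using $N\leq|\cdot|$, we obtain
\begin{equation}\label{moment}
\frac1{\lambda\ell}\int_0^{\lambda\ell}|v_n|^{-s}\,dt
\leq\beta^{-(1-4\ep)sn}N(v)^{-s}.
\end{equation}

If $q=\gamma(t)$, the corresponding vector $X_n$ is the projection of $d_qg^n(v)$
to $\{c=0\}$ along $d_qg^n(\xi)$. Thus $v_n=v_n(q)$ is a continuous function of
$q\in M$ alone. Integrate \eqref{moment} over $p$. Since the normalized Lebesgue
measure is translation invariant,
\[
\int_M|v_n(q)|^{-s}\,dq\leq\beta^{-(1-4\ep)sn}N(v)^{-s}.
\]
The series $\sum_n\beta^{(1-5\ep)sn}|v_n(q)|^{-s}$ is then integrable, so it
converges almost everywhere. Consequently
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac1n\log|v_n(q)|\geq(1-5\ep)\log\beta>Q(r)
\qquad\text{for almost every }q.
\end{equation}

It remains to pass to the center bundle. By Lemma \ref{PH} and continuity of the
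splitting, we may shrink $\cU_r$ so that $g$ is PH,
\[
T_qM=\R\xi\oplus E^s_g(q)\oplus E^c_g(q),
\]
and the projection to the last summand restricts to an isomorphism
$L_q:V\to E^c_g(q)$. Write $v=c\xi+v^s+L_qv$ accordingly. Then $X_n$ is also the
projection of $d_qg^n(v^s+L_qv)$ along $\dot\gamma_n$. These projections are
uniformly bounded by admissibility, and $d_qg^n(v^s)\to0$. Hence
\[
|v_n(q)|\leq C\big(1+\norm{d_qg^n(L_qv)}\big)
\]
with $C$ independent of $n$, and \eqref{growth} proves (a).

For (b), let $U_0\subset V$ be spanned by one non-zero vector from each plane
$\R^2_i$. Apply (a) to these $e$ vectors, and put $U(q)=L_qU_0$. If $e=1$ we are
done. If $dg$ preserves each $\R^2_i$, then $V$ is invariant. For $g$ close to $f$
its rates lie strictly between those of $E^s_g$ and $E^u_g$, so $E^c_g=V$ and
$L_q$ is the identity. Since $dg^n|V$ is block diagonal, a vector of $U_0$ grows
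at least as fast as each of its non-zero components. This proves (b). \qed

\section*{Appendix}

We discuss the clause that is not proved here: the existence of $e\geq2$ positive
center exponents for every conservative $g$ near $f_r$.

In \cite{Car} the bundle $E^c_g$ is written as a sum of planes $E^c_{i,g}$ close
to the $\R^2_i$. As noted there, these planes are not invariant in general. The
proof of Proposition 5.1 of that article argues that almost everywhere each plane
contains a vector with a large exponent, which is the kind of information given
by our part (a). Its last line concludes that there are $e$ large exponents.

Without invariance this does not follow, because a combination of fast vectors
can be slow. For instance, $\operatorname{diag}(8,\frac12,\frac12,\frac12)$ has
one positive exponent, yet both planes of a generic splitting of $\R^4$ contain
vectors with exponent $\log8$.

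Even the almost sure growth of every fixed vector is not enough, as the following
variant of an example of Kifer \cite{Kif} shows. Let $B_1,B_2,\dots$ be
independent, each equal to
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or to its transpose
with probability $\frac12$. Their product has a top exponent $\chi_0>0$. On
$\R^2\otimes\R^2$ apply at step $n$, independently, the map $B_n\otimes I$ with
probability $1-\nu$, and the flip $v\otimes w\mapsto w\otimes v$ with probability
$\nu$.

For $\nu=0$ this is a sum of two planar cocycles, with exponents
$\chi_0,\chi_0,-\chi_0,-\chi_0$. For $0<\nu<1$ the product of $n$ steps is, up to
a flip, $B'\otimes B''$, where $B'$ and $B''$ are each a product of asymptotically
$(1-\nu)n/2$ of the $B_k$. The exponents are therefore
\[
(1-\nu)\chi_0,\quad0,\quad0,\quad-(1-\nu)\chi_0.
\]
On the other hand, these maps have no common invariant proper non-zero subspace.
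For an independent, identically distributed product with that property, every
fixed non-zero vector grows almost surely at the top rate \cite{Fur}.

This is not a counterexample to the clause, since the flip is rare but not small.
It suggests that the clause is a continuity problem for Lyapunov exponents at a
reducible cocycle, of the kind solved for independent matrices in \cite{BV,AEV}.
The robustness assertion of Theorem 1.1 in \cite{Car}, and the application to the
Froeschl\'e family given there, depend on this clause and are not reproved here.

\end{document}
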